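\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ex}{\operatorname{ex}}
\def\Ex{\mathbb{E}}
\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\VV{\mathcal{V}}
\def\cS{\mathcal{S}}

\begin{document}

\title{The speed of hereditary properties beyond the quadratic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of graphons determines the logarithm of the number of $n$-vertex graphs with a hereditary property up to an error of $o(n^2)$. For random-free properties this error term is the whole answer. We prove that for every property defined by finitely many forbidden induced subgraphs, the error term is governed, up to logarithmic factors, by the largest number of pairs that can be switched independently in a graph without leaving the property. As a consequence, counting graphs of bounded VC-dimension is equivalent, up to the same factors, to a classical Tur\'an problem. We also show that the finiteness assumption cannot be dropped.
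\end{abstract}

\maketitle

\section{Introduction}
The number of $n$-vertex graphs with a hereditary property is $2^{cn^2+o(n^2)}$, where $c$ is given by the largest entropy of a graphon in the closure of the property~\cite{Ale,BT,HJS}. For a random-free property $c=0$, and the formula says very little. Hatami and Norine~\cite{HN} proved that every graphon in the closure of such a property generates a random graph of entropy only $O(n\log n)$, although the property may contain $2^{n^{2-\epsilon}}$ graphs. So no single graphon accounts for these graphs. In this article we identify a structure that does.

\subsection{Preliminaries}
Graphs are finite and simple, and $\LL_n$ is the set of graphs on $[n]=\{1,\ldots,n\}$. We identify $\LL_n$ with the cube $\{0,1\}^{\binom{[n]}{2}}$. Logarithms have base $2$. We write $\Ent(X)$ for the entropy of a random variable $X$, and $h$ for the binary entropy function. The largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$ is $\ex(n,H)$, and the largest number of edges in an $r$-partite graph on $n$ vertices is $t_r(n)$.

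A graph property $\QQ$ is \emph{hereditary} if it is closed under taking induced subgraphs. Its \emph{speed} is the size of $\QQ_n:=\QQ\cap\LL_n$. We call a hereditary property \emph{$t$-defined} if every graph outside it has an induced subgraph on at most $t$ vertices which is also outside it. It is \emph{finitely defined} if it is $t$-defined for some $t$. We always take $t\ge2$.

Let $\CC(r,s)$ consist of the graphs that can be partitioned into $s$ cliques and $r-s$ independent sets. Suppose that $\QQ$ is hereditary, infinite, and not the class of all graphs. Its \emph{colouring number} is the largest $r$ such that $\CC(r,s)\subseteq\QQ$ for some $s$. Alekseev~\cite{Ale} and Bollob\'as and Thomason~\cite{BT} proved that
\begin{equation}\label{eq:ABT}
\log|\QQ_n|=t_r(n)+o(n^2).
\end{equation}
The property is \emph{random-free} if all the graphons in its closure are $\{0,1\}$-valued almost everywhere. This is the case exactly when $r=1$; see~\cite{HJS}.

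\subsection{Templates and speed}
A \emph{template} on $[n]$ declares every pair of vertices to be an edge, a non-edge, or \emph{free}. Its \emph{completions} are the graphs obtained by deciding the free pairs arbitrarily. Thus a template is a subcube of $\LL_n$. It is the finite counterpart of a $\{0,\frac12,1\}$-valued graphon, and the number of its free pairs is the entropy of a uniformly random completion. Following Pr\"omel and Steger~\cite{PS2,PS3}, let $\ex^*(n,\QQ)$ be the largest number of free pairs in a template on $[n]$ all of whose completions belong to $\QQ$. Clearly
$$\ex^*(n,\QQ)\le\log|\QQ_n|.$$
The large random-free properties in~\cite{HN} arise in this way, with the edges of a $K_{t,t}$-free graph as the free pairs.

Since $\ex^*(n,\QQ)\ge t_r(n)$, equation (\ref{eq:ABT}) shows that $\log|\QQ_n|=\ex^*(n,\QQ)+o(n^2)$. For one forbidden induced subgraph this was proved in~\cite{PS3}, and it has been extended to general relational structures~\cite{FOU,Ter}. Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} reduced the error in (\ref{eq:ABT}) to $O(n^{2-\epsilon})$ for some $\epsilon=\epsilon(\QQ)>0$. All these errors are additive, and for a random-free property they can be polynomially larger than the quantity being estimated. Our first theorem has a multiplicative error. Let
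$$d_\QQ(n):=\max\left\{1,\ \max_{k\le n}\frac{\ex^*(k,\QQ)}{k}\right\}.$$

\begin{theorem}\label{thm:main}
For every $t$ there is a constant $C$ such that, if $\QQ$ is $t$-defined, $n\ge2$ and $\QQ_n\neq\emptyset$, then
$$\log|\QQ_n|\le Cn\log n\sum_{k=1}^n\frac{d_\QQ(k)}{k}.$$
In particular $\log|\QQ_n|=O(d_\QQ(n)\,n\log^2n)$. If $\ex^*(n,\QQ)=O(n^\alpha)$ for some $\alpha>1$, then $\log|\QQ_n|=O(n^\alpha\log n)$.
\end{theorem}

For properties closed under deleting edges such a bound is trivial, since every member is then the set of free pairs of a template. For hereditary properties, the Sauer--Shelah lemma gives a large set of pairs on which all patterns occur, but the rest of the graph changes with the pattern. The point of Theorem~\ref{thm:main} is that the rest of the graph can be held fixed, after some vertices are deleted.

Our next theorem extends this to all colouring numbers, and so describes the error term in (\ref{eq:ABT}). For properties closed under deleting edges, a result of this kind is due to Balogh, Bollob\'as and Simonovits~\cite{BBS}.

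\begin{theorem}\label{thm:general}
Let $\QQ$ be a finitely defined property with colouring number $r$, and let
$$\Delta(n):=\max\left\{1,\ \max_{k\le n}\frac{\ex^*(k,\QQ)-t_r(k)}{k}\right\}.$$
Then there is a constant $C$ such that for all $n\ge2$,
$$\ex^*(n,\QQ)-t_r(n)\ \le\ \log|\QQ_n|-t_r(n)\ \le\ Cn\log n\sum_{k=1}^n\frac{\Delta(k)}{k}.$$
In particular, for every $\alpha\ge1$,
$$\log|\QQ_n|\le t_r(n)+n^{\alpha+o(1)}\quad\text{if and only if}\quad\ex^*(n,\QQ)\le t_r(n)+n^{\alpha+o(1)}.$$
\end{theorem}

The basic random-free properties are those of bounded VC-dimension. Let $U_k$ be the bipartite graph with parts $[k]$ and $2^{[k]}$ in which $i$ is adjacent to $A$ when $i\in A$. Let $\VV^k$ consist of the graphs with no two disjoint vertex sets between which the edges form a copy of $U_k$ with these sets as its parts. Every random-free hereditary property lies in some $\VV^k$. It was shown in~\cite{ABBM} that $\log|\VV^k_n|=O(n^{2-\epsilon})$, and Alon, Moran and Yehudayoff~\cite{AMY} obtained the bound $O(n^{2-1/(k-1)}\log n)$ for $k\ge3$. We show that the true exponent is the Tur\'an exponent of $U_k$.

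\begin{theorem}\label{thm:VC}
For every $k\ge2$ we have $\ex^*(n,\VV^k)=\ex(n,U_k)$, and
$$\ex(n,U_k)\le\log|\VV^k_n|=O\big(\ex(n,U_k)\log^2n\big).$$
For $k\ge4$ we also have $\log|\VV^k_n|=o(n^{2-1/(k-1)}\log n)$.
\end{theorem}

Finally, with infinitely many forbidden subgraphs, templates can miss almost all of the speed.

\begin{theorem}\label{thm:infinite}
For every $0<\epsilon<1$ there is a random-free hereditary property $\QQ$ with $\ex^*(n,\QQ)=O(n\log n)$ and $\log|\QQ_n|=\Omega(n^{2-\epsilon})$.
\end{theorem}

\begin{remark}
We count labeled graphs. Counting isomorphism classes instead lowers $\log|\QQ_n|$ by at most $n\log n$, so none of the upper bounds or exponents above is affected.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
We will show that in a random member of $\QQ$, a pair can be predicted well from the other pairs unless $\QQ$ has a large template. The large template is found using two lemmas about subsets of the cube.

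A \emph{pattern} is an assignment of values to some of the coordinates of $\{0,1\}^E$. Call $\cS\subseteq\{0,1\}^E$ \emph{$w$-local} if it is the set of points that avoid a list of forbidden patterns, each on at most $w$ coordinates. The restriction of a $w$-local set to a subcube is again $w$-local. If $\QQ$ is $t$-defined, then $\QQ_n$ is $\binom t2$-local. The use of the Sauer--Shelah lemma below is similar to that of Paturi, Saks and Zane~\cite{PSZ}.

\begin{lemma}\label{lem:dense}
If $\cS\subseteq\{0,1\}^m$ is $w$-local and $\log|\cS|\ge(1-3^{-w}/5)m$, then $\cS$ contains a subcube of dimension at least $3^{-w}m$.
\end{lemma}
\begin{proof}
We use induction on $w$. A non-empty $0$-local set is the whole cube, so let $w,m\ge1$. Since $h(1/3)<14/15$, we have $|\cS|>\sum_{i\le m/3}\binom mi$. By the Sauer--Shelah lemma, there is a set $T$ of more than $m/3$ coordinates on which the points of $\cS$ realize all patterns. Hence every forbidden pattern involves a coordinate outside $T$.

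Fix the coordinates outside $T$ so as to retain as many points of $\cS$ as possible. The resulting set $\cS'\subseteq\{0,1\}^T$ is $(w-1)$-local, and
$$\log|\cS'|\ge|T|-3^{-w}m/5\ge(1-3^{-(w-1)}/5)|T|.$$
By induction, $\cS'$ contains a subcube of dimension at least $3^{-(w-1)}|T|\ge3^{-w}m$.
\end{proof}

For a random point $X\in\{0,1\}^E$, let $X_{-e}$ denote its coordinates other than $e$, and set
$$V(X):=\sum_{e\in E}\Var[X_e],\qquad V'(X):=\sum_{e\in E}\Ex\,\Var[X_e\mid X_{-e}].$$
Note that $V'(X)\le V(X)$. The next lemma is the main step. It applies even when the coordinates are very biased, in which case $\cS$ need not be dense.

\begin{lemma}\label{lem:repair}
For every $w\ge1$ there are $c,\epsilon\in(0,1)$ with the following property. If $X$ is a random point of a $w$-local set $\cS$ and $V'(X)\ge(1-\epsilon)V(X)$, then $\cS$ contains a subcube of dimension at least $cV(X)$.
\end{lemma}
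\begin{proof}
Let $\delta:=1/(4w)$, and choose $0<\epsilon<1/24$ with $h(12\epsilon)\le3^{-w}/5$. Write $V=V(X)$, which we may assume is positive. By complementing coordinates, we may also assume that $p_e:=\Ex[X_e]\le1/2$ for all $e$. With $P_e:=\Ex[X_e\mid X_{-e}]$, the hypothesis says that
\begin{equation}\label{eq:stable}
\sum_e\Ex\left[(P_e-p_e)^2\right]=V-V'(X)\le\epsilon V.
\end{equation}

Independently of $X$, choose $M\subseteq E$ by including the coordinates independently with probability $2\delta$, and let $D$ be a uniformly random subset of $M$. Obtain $Y$ from $X$ by setting the coordinates in $D$ to $0$. Given $X$ and $M$, the point $Y$ is uniform on the subcube through $X$ whose set of free coordinates is $F:=\{e\in M:X_e=1\}$.

We now repair $Y$ to a point $Z\in\cS$ with $Y\le Z\le X$. Start with $Z=Y$. As long as $Z\notin\cS$, perform the following round. Take the first forbidden pattern that occurs in $Z$. Go in a fixed order through those of its coordinates $e$ that have $Z_e=0$ and have not been inspected before, and \emph{inspect} $X_e$. On first finding $X_e=1$, set $Z_e=1$ and end the round. Such a coordinate exists, because $X$ avoids the pattern, $Z\le X$, and $Z$ agrees with $X$ on the coordinates inspected earlier. Let $R$ be the number of rounds. Then the procedure inspects $R$ ones and at most $wR$ zeros, and the final $Z$ differs from $Y$ in $R$ coordinates.

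Let $B_e$ be the event that $e$ is inspected when the procedure is run with $D\cup\{e\}$ in place of $D$. That run does not use $X_e$ before inspecting it, so $B_e$ is determined by $X_{-e}$ and $D\setminus\{e\}$. In the actual run, $e$ is inspected and found to be $0$ exactly when $B_e$ holds and $X_e=0$. It is inspected and found to be $1$ exactly when $B_e$ holds, $X_e=1$ and $e\in D$. Put
$$b:=\sum_e\Pr[B_e],\qquad a:=\sum_e\Ex[\mathbf 1_{B_e}X_e]=\sum_e\Ex[\mathbf 1_{B_e}P_e].$$
Then $\Ex[R]=\delta a$, and the expected number of inspected zeros is $b-a$. So $b-a\le w\delta a=a/4$, that is, $a\ge4b/5$. By (\ref{eq:stable}) and the Cauchy--Schwarz inequality,
$$\frac{3b}{10}\le a-\frac b2\le\sum_e\Ex[\mathbf 1_{B_e}(P_e-p_e)]\le\sqrt{b\,\epsilon V}.$$
Hence $a\le b\le12\epsilon V$, and $\Ex[R]\le12\epsilon\delta V$.

On the other hand, $\Ex|F|=2\delta\sum_ep_e\ge2\delta V$. Therefore $\Ex\left[|F|-R/(12\epsilon)\right]\ge\delta V$, and we can fix values of $X$ and $M$ for which
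$$m:=|F|\ge\delta V\qquad\text{and}\qquad\Ex[R\mid X,M]\le12\epsilon m.$$
Conditioned on these values, $Y$ and $Z$ lie in the same $m$-dimensional subcube. By the subadditivity of entropy and the concavity of $h$,
$$m=\Ent(Y)\le\Ent(Z)+\Ent(Z-Y)\le\Ent(Z)+h(12\epsilon)m.$$
So this subcube contains at least $2^{(1-3^{-w}/5)m}$ points of $\cS$. Lemma~\ref{lem:dense} now gives the result with $c=3^{-w}\delta$.
\end{proof}

Let $G$ be a uniformly random element of $\QQ_n$, and let $G_e$ indicate whether $e$ is an edge of $G$. For $2\le k\le n$, define
$$\psi(k):=\Ex\,\Var\left[G_{\{1,2\}}\ \Big|\ G_e:\ e\in\tbinom{[k]}2,\ e\ne\{1,2\}\right].$$
By symmetry, any other pair in any other $k$-set gives the same value. We apply Lemma~\ref{lem:repair} at a scale where $\psi$ changes slowly. Conditioning until the variances stabilize is familiar from correlation rounding~\cite{BRS}.

\begin{lemma}\label{lem:predict}
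If $\QQ$ is $t$-defined, then $k\psi(k)\le C'd_\QQ(k)$ for $2\le k\le n$, where $C'\ge1$ depends only on $t$.
\end{lemma}
\begin{proof}
Take $c$ and $\epsilon$ from Lemma~\ref{lem:repair} with $w=\binom t2$. Choose $K\in\{2,\ldots,k\}$ that maximizes $K\psi(K)$. It suffices to bound this maximum. If $K\le8/\epsilon$, it is at most $2/\epsilon$. Otherwise let $u:=\lfloor\epsilon K/2\rfloor$, so that $u-1\ge\epsilon K/4$.

Let $\Gamma$ record the values of $G$ on all the pairs in $[K]$ that are not contained in $[u]$. Given $\Gamma$, the subgraph of $G$ induced on $[u]$ is a random point of $\QQ_u$. Let $V$ and $V'$ be the two quantities associated with this random point; they are functions of $\Gamma$. Then $\Ex[V']=\binom u2\psi(K)$. For a pair $e\subseteq[u]$, all the other pairs in $e\cup([K]\setminus[u])$ are recorded in $\Gamma$. So by the choice of $K$,
$$\Ex[V]\le\binom u2\psi(K-u+2)\le\binom u2\frac{K\psi(K)}{K-u}\le\frac{\Ex[V']}{1-\epsilon/2}.$$
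For every value of $\Gamma$ we have
$$\ex^*(u,\QQ)\ge c\left(V-\frac{V-V'}{\epsilon}\right),$$
since either Lemma~\ref{lem:repair} applies or the right-hand side is negative. Taking expectations gives
$$\ex^*(u,\QQ)\ge\frac c2\,\Ex[V]\ge\frac c2\binom u2\psi(K).$$
Thus $d_\QQ(k)\ge c(u-1)\psi(K)/4\ge c\epsilon K\psi(K)/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reveal the pairs $\{j,i\}$ of $G$, where $j<i$, in increasing order of $i$ and then of $j$. When $\{j,i\}$ is reached, all the other pairs in $[j]\cup\{i\}$ are known. Let $P$ be the conditional probability that $\{j,i\}$ is an edge given just those pairs. Then
$$\Ex\min\{P,1-P\}\le2\,\Ex[P(1-P)]=2\psi(j+1)\le1/2.$$
By concavity, the conditional entropy of $G_{\{j,i\}}$ given all the earlier pairs is at most $\Ex[h(P)]\le h(2\psi(j+1))$. The chain rule now gives
\begin{equation}\label{eq:chain}
\log|\QQ_n|=\Ent(G)\le n\sum_{k=2}^nh(2\psi(k)).
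\end{equation}
We have $h(x)\le x\log(3/x)$, and the latter function increases on $(0,1]$. Hence $h(x)\le y\log(3k)$ whenever $y\ge\max\{x,1/k\}$. By Lemma~\ref{lem:predict},
$$h(2\psi(k))\le\frac{2C'd_\QQ(k)}{k}\log(3k).$$
Substituting this in (\ref{eq:chain}) proves the first bound. The other two follow by estimating the sum.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}
For $r=1$ the statement is contained in Theorem~\ref{thm:main}. So throughout this section $\QQ$ is $t$-defined and has colouring number $r\ge2$. We reduce to Theorem~\ref{thm:main} by refining the following structure theorem, using the methods of its proof.

\begin{theorem}\cite{ABBM}\label{thm:ABBM}
There are $k$ and $\epsilon>0$ such that all but $o(|\QQ_n|)$ of the graphs $G\in\QQ_n$ have a vertex partition $A,S_1,\ldots,S_r$ with $|A|\le n^{1-\epsilon}$ and $G[S_i]\in\VV^k$ for all $i$. Moreover, $\log|\VV^k_n|=O(n^{2-\epsilon})$.
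\end{theorem}

We will also use the packing lemma~\cite{Hau}. It states that a family of subsets of $[n]$ with VC-dimension less than $D$, whose pairwise symmetric differences have size at least $\alpha n$, has size bounded in terms of $D$ and $\alpha$.

Consider a graph on $n$ vertices with a partition $S_1,\ldots,S_q$. Call it \emph{$(m,\gamma)$-generic} if the following holds. Whenever $\mathcal T_i$ is a family of at least $\gamma n$ disjoint ordered $m$-subsets of $S_i$ for each $i$, each of the $2^{\binom q2m^2}$ possible patterns of edges between $q$ such sets occurs on some member of $\mathcal T_1\times\cdots\times\mathcal T_q$.

\begin{lemma}\label{lem:generic}
Fix $q\ge2$, $m$ and $\gamma>0$. If the edges between the parts are chosen uniformly at random, then the graph is $(m,\gamma)$-generic with probability $1-2^{-\Omega(n^2)}$.
\end{lemma}
\begin{proof}
There are $2^{O(n\log n)}$ choices of the families and the pattern. Fix one, and number the members of each family. For integers $1\le a,b\le\gamma n/q$, consider the $q$-tuple with indices $(a,a+b,\ldots,a+(q-1)b)$. Two of these $\Omega(n^2)$ tuples agree in at most one position, so they carry the pattern independently, each with the same positive probability. The union bound completes the proof.
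\end{proof}

By Ramsey's theorem, every graph on $N$ vertices contains at least $(N-4^t)/(2t)$ disjoint $t$-sets which are all cliques or all independent.

\begin{lemma}\label{lem:P}
There is an $(r+1)$-partite graph $P$, with parts of equal size $N$, such that no graph obtained from $P$ by adding edges inside the parts belongs to $\QQ$.
\end{lemma}
\begin{proof}
For large $N$, Lemma~\ref{lem:generic} provides a $\big(t,\frac1{5(r+1)t}\big)$-generic $P$. However the edges are added, each part contains at least $N/(5t)$ disjoint $t$-sets which are all cliques or all independent. So for some $s$, the graph contains all members of $\CC(r+1,s)$ on at most $t$ vertices as induced subgraphs. One of these is outside $\QQ$, because $\CC(r+1,s)\not\subseteq\QQ$.
\end{proof}

For $0\le s\le r-1$, let $\RR^s$ consist of the graphs $J$ with the following property: every graph obtained from the disjoint union of $J$ and a member of $\CC(r-1,s)$, by adding edges between the two, belongs to $\QQ$. Then $\RR^s$ is hereditary and $t$-defined. If $J\notin\RR^s$, then this is witnessed by a member of $\CC(r-1,s)$ whose $r-1$ classes have exactly $t$ vertices each. Let $\rho(n)$ be the maximum of $\log|\RR^s_k|$ over all $s$ and all $0\le k\le n$ with $\RR^s_k\ne\emptyset$.

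\begin{lemma}\label{lem:reduce}
We have $\log|\QQ_n|\le t_r(n)+r\rho(n)+O(n)$.
\end{lemma}
\begin{proof}
Let $f(n):=\log|\QQ_n|-t_r(n)$. Since $\rho$ is non-decreasing, it suffices to consider large $n$ such that $f(n)\ge f(m)$ for all $m\le n$. For such $n$ and bounded $\tau$,
\begin{equation}\label{eq:record}
\log|\QQ_{n-\tau}|\le\log|\QQ_n|-(1-1/r)\tau n+O(1).
\end{equation}

We first fix the constants. Let $P$ and $N$ be as in Lemma~\ref{lem:P}, and let $c:=2^{-rt^2}/(10rt)$. Choose $0<\alpha<1/(2r)$ and an integer $L$ with
$$t(h(\alpha)+\alpha)\le c/2\qquad\text{and}\qquad Lc/2\ge1+\log r.$$
By the packing lemma there is $b_0$ such that any $b_0$ subsets of $[n]$ with pairwise symmetric differences of size at least $\alpha n/2$ shatter a set of size $2^N$. By Ramsey's theorem there is $b$ such that every $r$-colouring of the $N$-subsets of a $b$-set has a monochromatic $b_0$-set. Let $\beta:=\alpha2^{-b-2}$.

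Apply Theorem~\ref{thm:ABBM}, and merge $A$ into $S_1$. There are only $2^{o(n^2)}$ possibilities for the partition together with the graphs inside its parts, while $|\QQ_n|\ge2^{t_r(n)}$. Hence, by Lemma~\ref{lem:generic}, almost every $G\in\QQ_n$ has a partition $S_1,\ldots,S_r$ that satisfies $\big||S_i|-n/r\big|\le\alpha n$ for all $i$, and with which $G$ is both $\big(N,\frac{\beta}{2N}\big)$-generic and $\big(t,\frac1{20rt}\big)$-generic. We consider only such graphs.

Call a set $B$ of vertices \emph{separated} if the neighbourhoods of any two of its members differ on at least $\alpha n$ vertices of every $S_i$. We claim that no separated set has size $b$. Suppose that $B$ is one. Classify the vertices of $S_i\setminus B$ by their neighbourhoods in $B$, and let $S_i'$ be the union of the classes of size at least $\beta n$. The neighbourhoods of any two members of $B$ still differ on at least $\alpha n/2$ vertices of $S_i'$. So the neighbourhoods of any $b_0$ members of $B$ shatter a subset of $S_i'$ of size $2^N$. It follows that among these $b_0$ vertices there are $N$ on which the vertices of $S_i'$ realize all $2^N$ neighbourhoods. By the choice of $b$, some $N$-set $B'\subseteq B$ has this property for all $i$ simultaneously.

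Each neighbourhood in $B'$ is then realized by at least $\beta n$ vertices of each $S_i\setminus B$. So $S_i\setminus B$ contains at least $\beta n/(2N)$ disjoint ordered $N$-sets that are joined to $B'$ as the $i$th part of $P$ is joined to its last part. By genericity, $G$ has an induced subgraph obtained from $P$ by adding edges inside the parts. This contradicts Lemma~\ref{lem:P} and proves the claim.

Now let $B$ be a maximal separated set, so that $|B|<b$. By maximality, the other vertices can be partitioned into sets $V_1,\ldots,V_r$ so that the neighbourhood of each $v\in V_i$ differs from that of some vertex $v'\in B$ on fewer than $\alpha n$ vertices of $S_i$. In each $S_j$, fix a family of at least $n/(5rt)$ disjoint $t$-sets which are all cliques or all independent. Let $s(i)$ be the number of $j\ne i$ for which they are cliques. Call a subset of $V_i$ \emph{bad} if it has at most $t$ vertices and induces a graph outside $\RR^{s(i)}$. Genericity implies that $\CC(r-1,s(i))\subseteq\QQ$, so bad sets are non-empty.

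Let us count the graphs $G$ in which some $V_i$ contains $L$ disjoint bad sets $T_1,\ldots,T_L$. Let $T$ be their union, and $\tau:=|T|\le Lt$. First specify the partition $S_1,\ldots,S_r$, the numbers $i$ and $s(i)$, the sets $T_l$, the graph $G[T]$, and the vertices $v'$ for $v\in T$. This can be done in $r^nn^{O(1)}$ ways. Next specify $G-T$, in at most $|\QQ_{n-\tau}|$ ways. There are then at most $2^{\tau h(\alpha)n}$ choices for the edges between $T$ and $S_i\setminus T$.

It remains to specify the edges between each $T_l$ and $W:=[n]\setminus(S_i\cup T)$. Take a member of $\CC(r-1,s(i))$, with classes of size $t$, which witnesses that $T_l$ is bad. By repeated use of genericity, $G[W]$ contains at least $n/(10rt)$ disjoint induced copies of it. We can choose the witness and its copies using only the data already specified. For each copy, one of the at most $2^{rt^2}$ ways of joining it to $T_l$ is forbidden. So the number of choices for the edges between $T_l$ and $W$ is at most
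$$2^{|T_l||W|}\big(1-2^{-rt^2}\big)^{n/(10rt)}\le2^{|T_l|(1-1/r+\alpha)n-cn}.$$
By (\ref{eq:record}), the logarithm of the number of these graphs is at most
$$\log|\QQ_n|+n\log r+Lt(h(\alpha)+\alpha)n-Lcn+O(\log n)\le\log|\QQ_n|-n+O(\log n).$$

So in almost every $G\in\QQ_n$, no $V_i$ contains $L$ disjoint bad sets. Delete $B$ and a maximal family of disjoint bad sets from each $V_i$. This removes at most $b+rLt$ vertices, and leaves $r$ parts, each inducing a graph in some $\RR^s$. Therefore
$$(1-o(1))|\QQ_n|\le(r+1)^n\,2^{(b+rLt)n}\,2^{t_r(n)}\big(r2^{\rho(n)}\big)^r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Only the upper bound needs proof. Take a template for $\RR^s$ with $k\ge2r$ vertices and $m$ free pairs, and let $k':=\lfloor k/r\rfloor$. By averaging, its restriction to some $k'$ vertices has at least $m/(8r^2)$ free pairs. Add to this restriction $s$ cliques and $r-1-s$ independent sets, each of size $k'$, and declare all pairs between the $r$ parts free. By the definition of $\RR^s$, all completions belong to $\QQ$. Hence
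$$\frac m{8r^2}\le\ex^*(rk',\QQ)-t_r(rk')\le k\Delta(k).$$
It follows that $d_{\RR^s}(k)\le8r^2\Delta(k)$ whenever $\RR^s_k\neq\emptyset$. Theorem~\ref{thm:main} then gives
$$\rho(n)=O\left(n\log n\sum_{k=1}^n\frac{\Delta(k)}k\right),$$
and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:VC}}
We need the reverse Sauer inequality (see~\cite{BR}), whose short proof we include.

\begin{lemma}\label{lem:reverse}
Let $\mathcal A$ be a family of subsets of $[k]$. Suppose that for every $A\in\mathcal A$, the set $\cS\subseteq\{0,1\}^k$ contains a subcube whose set of free coordinates is $A$. Then $|\cS|\ge|\mathcal A|$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, let $\cS_0,\cS_1\subseteq\{0,1\}^{k-1}$ be the two sections of $\cS$ in the last coordinate. By induction, $|\cS_0\cup\cS_1|$ is at least the number of $A\in\mathcal A$ with $k\notin A$, and $|\cS_0\cap\cS_1|$ is at least the number with $k\in A$. These two sizes add up to $|\cS|$.
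\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VC}]
If a graph does not contain $U_k$ as a subgraph, then all its spanning subgraphs lie in $\VV^k$. So $\ex^*(n,\VV^k)\ge\ex(n,U_k)$.

Conversely, suppose that the free pairs of a template contain a copy of $U_k$, with parts $S$ and $\{v_A:A\subseteq S\}$. Let $\cS_A\subseteq\{0,1\}^S$ be the set of neighbourhoods in $S$ that $v_A$ can have in a completion. It contains a subcube whose set of free coordinates is $A$. By Lemma~\ref{lem:reverse}, the sets $\cS_A$ satisfy Hall's condition. So in some completion the $2^k$ vertices $v_A$ have distinct neighbourhoods in $S$, and this completion is not in $\VV^k$. Hence $\ex^*(n,\VV^k)=\ex(n,U_k)$.

The graph $U_k$ is connected apart from one isolated vertex. Taking disjoint unions therefore shows that $\ex(n,U_k)\ge\lfloor n/m\rfloor\ex(m,U_k)$ for $k+2^k\le m\le n$. Also $\ex(n,U_k)\ge\lfloor n/2\rfloor$. Thus $d_{\VV^k}(n)=O(\ex(n,U_k)/n)$, and Theorem~\ref{thm:main} gives the first upper bound.

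Janzer and Pohoata~\cite{JP} proved that for fixed $s\ge d\ge3$, a $K_{s,s}$-free bipartite graph on $n$ vertices with VC-dimension at most $d$ has $o(n^{2-1/d})$ edges. A bipartite graph with no subgraph $U_k$ satisfies these conditions with $s=2^k$ and $d=k-1$. Every graph has a bipartite subgraph with at least half of its edges, so $\ex(n,U_k)=o(n^{2-1/(k-1)})$ for $k\ge4$. The sum in Theorem~\ref{thm:main} is then $o(n^{1-1/(k-1)})$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:infinite}}
We forbid a random family of graphs that meets every large subcube, but is too thin to affect a sparse random graph.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $a:=\lceil4/\epsilon\rceil$. For every $k$, \emph{mark} each graph in $\LL_k$ that has more than $ak$ edges with probability $k^{-ak}$, making all choices independently. Let $\QQ$ consist of the graphs with no induced subgraph isomorphic to a marked graph.

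Consider a template on $[k]$, where $k\ge4$, with $m\ge(a+4)k\log k$ free pairs. At least $2^{m-1}$ of its completions have at least $m/2>ak$ edges. The probability that none of them is marked is at most
$$\exp(-2^{m-1}k^{-ak})\le\exp(-k^{4k}/2).$$
There are at most $3^{k^2}$ templates on $[k]$. So by the Borel--Cantelli lemma, $\ex^*(k,\QQ)=O(k\log k)$ almost surely. In that case the colouring number is $1$, and $\QQ$ is random-free.

Now let $G$ be the binomial random graph on $[n]$ with edge probability $p:=n^{-\epsilon}$, chosen independently of the marks. If $k\le n^{\epsilon/2}$, then the probability that some $k$ vertices span more than $ak$ edges is at most
$$n^k\binom{k^2}{ak}p^{ak}\le n^k(kp)^{ak}\le n^{-k}.$$
If $k>n^{\epsilon/2}$, then the probability that some $k$ vertices induce a copy of a marked graph is at most $n^kk^{-ak}\le n^{-k}$. Marked graphs have at least three vertices, so $\Pr[G\notin\QQ]\le2n^{-3}$. By Markov's inequality and the Borel--Cantelli lemma, for almost every choice of the marks, $G\in\QQ$ has probability at least $1/2$ for all large $n$. When $p\le1/2$, no single graph has probability more than $(1-p)^{\binom n2}$. Hence $\log|\QQ_n|\ge p\binom n2-1$ for all large $n$.
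\end{proof}

\section{Concluding remarks}

\noindent{\bf 1.} Despite Theorem~\ref{thm:infinite}, templates of bounded size can be found in every hereditary property of large speed. Let $H$ be a connected graph on $t$ vertices. Suppose that $\QQ$ is hereditary, and that no template on $V(H)$ whose set of free pairs is $E(H)$ has all its completions in $\QQ$. Let $\QQ'\supseteq\QQ$ consist of the graphs whose induced subgraphs on at most $t$ vertices lie in $\QQ$. Then $\ex^*(n,\QQ')\le\ex(n,H)$, and Theorem~\ref{thm:main} gives
$$\log|\QQ_n|=O\big((n+\ex(n,H))\log^2n\big).$$
For example, if $\log|\QQ_n|$ is not $O(n\log^2n)$, then every tree is the set of free pairs of some template for $\QQ$.

\vskip10pt
\noindent{\bf 2.} In Theorem~\ref{thm:VC} an optimal template needs no fixed edges. In general they are essential. Let $\QQ$ consist of the graphs with no triangle and no induced $C_8$. A template for $\QQ$ without fixed edges has at most $\ex(n,C_8)=O(n^{5/4})$ free pairs. A better one is obtained by perturbing incidences, as in~\cite{FPS}. Take $n/2$ points with distinct first coordinates and $n/2$ non-vertical lines, with $\Omega(n^{4/3})$ incidences. Join each point to the lines passing below it, and declare the incidences free.

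All completions are bipartite. Suppose that one has an induced $C_8$. Its leftmost point $p$ shares a line of the cycle with each of two points $q$ and $p'$, where $q$ lies to the left of $p'$. One line $\ell$ of the cycle is adjacent to $p$ and $p'$ but not to $q$, and another line $\ell'$ is adjacent to $q$ but not to $p$ or $p'$. The affine function $\ell'-\ell$ is then non-negative at the first coordinates of $p$ and $p'$, and non-positive at that of $q$. So $\ell=\ell'$, a contradiction. Hence $\ex^*(n,\QQ)=\Omega(n^{4/3})$.

\vskip10pt
\noindent{\bf 3.} One logarithm in the bound $\log|\QQ_n|=O(d_\QQ(n)\,n\log^2n)$ is necessary. Indeed, the graphs of maximum degree at most one have $\ex^*(n,\QQ)=\lfloor n/2\rfloor$ and $\log|\QQ_n|=\Theta(n\log n)$. We do not know whether the second logarithm is necessary. In particular, does $\ex^*(n,\QQ)=O(n)$ imply $\log|\QQ_n|=O(n\log n)$ for every finitely defined property $\QQ$?

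\end{document}
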